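\documentclass{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof of Phillips' lemma for L-embedded Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Pfitzner showed that the L-projection of an L-embedded Banach space is weak$^*$-weakly sequentially continuous. We deduce this from the classical lemma of Phillips by one Hahn--Banach separation and one short induction. The argument works for every L-projection on the bidual of an arbitrary Banach space.
\end{abstract}
\subjclass[2020]{46B20}
\keywords{Phillips' lemma, L-embedded Banach space, L-projection}
\maketitle

\noindent
Let $(\mu_n)$ be a sequence of bounded, finitely additive scalar measures defined on all subsets of $\N$. Phillips' lemma (\cite{Phillips}; see \cite[Ch.~VII]{Diestel}) is the implication
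\begin{equation}\label{phillips}
\mu_n(A)\to0\ \text{ for every }A\subset\N
\quad\Longrightarrow\quad
\sum_{j}|\mu_n(\{j\})|\to0 .
\end{equation}
It can be read as a continuity property of the natural projection of $(\ell^1)^{**}$ onto $\ell^1$, and Pfitzner \cite{Pf-Phillips} extended that property to all L-embedded spaces. His result is the second sentence of the following theorem. (Definitions are recalled below.)

\begin{thm}
Every L-projection on the bidual of a Banach space is weak$^*$-weak$^*$ sequentially continuous. In particular, the L-projection of an L-embedded Banach space is weak$^*$-weakly sequentially continuous.
\end{thm}

\noindent
The proof closes the note, after a lemma and its corollary.

\smallskip
Special cases of Pfitzner's result are due to Akemann \cite{Akemann} for preduals of von Neumann algebras, to Ando \cite{Ando} for $L^1/H^1_0$, and to Ueda \cite{Ueda} for non-commutative versions of the latter space. The case of duals of M-embedded spaces was also known, as explained in \cite{Pf-Phillips}. For general L-embedded spaces we know of no proof other than the one in \cite{Pf-Phillips}, which completes the partial result of \cite{Pf-half}.

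\medskip\noindent
{\em Preliminaries.}
Scalars are real or complex, and $\pair{z}{y}$ is the value of $z\in Y^*$ at $y\in Y$. A linear projection $P$ on a Banach space is an {\em L-projection} if, with $Q=\mathrm{id}-P$,
\[
\norm{z}=\norm{Pz}+\norm{Qz}\qquad\text{for all }z.
\]
In that case $Q$ is an L-projection too. A Banach space $X$ is {\em L-embedded} if it is the range of an L-projection on $X^{**}$; see \cite[Ch.~IV]{HWW}. A {\em subsum} of a family of vectors is the sum of a finite, possibly empty, subfamily. A series $\sum g_k$ is {\em weakly unconditionally Cauchy} (wuC) if its subsums form a bounded set or, equivalently, if $\sum|\pair{z}{g_k}|<\infty$ for every continuous functional $z$. A {\em cluster point} of a sequence is a point each of whose neighbourhoods contains terms of arbitrarily large index.

Two ideas below are Pfitzner's: to reduce the theorem to \eqref{phillips} by means of a wuC-series, and to obtain the series by repeatedly splitting a vector $h$ into two pieces that imitate $P^*h$ and $Q^*h$ \cite{Pf-X,Pf-Phillips}. In \cite{Pf-Phillips} two series are built by local reflexivity, in an induction with four sequences and ten conditions. One series gives relative weak compactness of the projected sequence. The other shows that $\ker P$ is weak$^*$-sequentially closed, and the Eberlein--\v{S}mulian theorem joins the two parts.

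The simplification here has two sources. First, we control only the subsums. The permissible splittings of $h$ then form a finite intersection of open balls which contains the trivial splittings $0+h$ and $h+0$, and this alone yields the splitting we need. No norm estimate has to be made in the induction, and there are no error terms. Second, the construction makes no assumption on the range of $P$. The analogy between the two series, noted in \cite{Pf-Phillips}, thus becomes one statement applied to $P$ and to $Q$. Local reflexivity, the third dual and the Eberlein--\v{S}mulian theorem are not used, and the sequential closedness of $\ker P$ is a consequence of the theorem instead of a step in its proof.

The lemma could be derived from local reflexivity \cite{LR}. We prove it directly by the standard separation argument that underlies that principle and Helly's lemma. The use of intersections of balls to study L-projections on dual spaces goes back to Alfsen and Effros \cite{AE}.

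\begin{lem}
Let $Y$ be a Banach space, $P$ an L-projection on $Y^*$, and $h\in Y$. Let $U\subset Y$ be an intersection of finitely many open balls of radius $r$, and suppose that $0,h\in U$. Then for every finite-dimensional subspace $F\subset Y^*$ there is $g\in U$ such that
\begin{equation}\label{imitate}
\pair{z}{g}=\pair{Pz}{h}\qquad\text{for all }z\in F.
\end{equation}
\end{lem}

\begin{proof}
Let $c_1,\dots,c_m$ be the centres of the balls, so that $\norm{c_i}<r$ and $\norm{h-c_i}<r$. Since $F$ is finite-dimensional, the set $V$ of solutions $g\in Y$ of \eqref{imitate} is non-empty. It is a translate of the annihilator $F_\perp$ of $F$ in $Y$.

Suppose that $V\cap U=\emptyset$. Give $Y^m$ the maximum norm. The convex set $\{(g-c_1,\dots,g-c_m):g\in V\}$ then misses the open ball of radius $r$ about the origin. By Hahn--Banach there are $z_1,\dots,z_m\in Y^*$ with $\sum\norm{z_i}=1$ and
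\[
r\le\re\sum_i\pair{z_i}{g-c_i}\qquad\text{for all }g\in V.
\]
The real part of $z=\sum z_i$ is bounded below on $V$, so $z$ vanishes on $F_\perp$, that is, $z\in F$. We may therefore replace $\pair{z}{g}$ by $\pair{Pz}{h}$, which gives the contradiction
\[
r\le\re\sum_i\bigl(\pair{Pz_i}{h-c_i}-\pair{Qz_i}{c_i}\bigr)
<r\sum_i\bigl(\norm{Pz_i}+\norm{Qz_i}\bigr)=r.\qedhere
\]
\end{proof}

\begin{cor}
Let $P$ be an L-projection on $Y^*$, let $(z_n)$ be a sequence in $Y^*$, and let $w$ be a weak$^*$-cluster point of $(Pz_n)$. If $Pw\ne w$, then there are indices $n_1<n_2<\cdots$ and a wuC-series $\sum g_k$ in $Y$ with $|\pair{z_{n_k}}{g_k}|>1$ for all $k$.
\end{cor}

\begin{proof}
As $w$ is not in the range of $P$, it is not a multiple of $Pw$. Hence some $h_1\in Y$ satisfies $\pair{Pw}{h_1}=0$ and $\pair{w}{h_1}=2$. Fix $r>\norm{h_1}$ and put $n_0=0$. We choose $n_k$, $g_k$ and $h_{k+1}$ inductively, preserving the following two conditions, which hold for $k=1$:
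\begin{itemize}
\item[(a)] all subsums of $(g_1,\dots,g_{k-1},h_k)$ have norm less than $r$;
\item[(b)] $\pair{Pw}{h_k}=0$ and $\pair{w}{h_k}=2$.
\end{itemize}

Assume (a) and (b) for $k$. Since $w$ is a cluster point of $(Pz_n)$, there is $n_k>n_{k-1}$ with $|\pair{Pz_{n_k}}{h_k}|>1$. Let $U$ be the set of $g\in Y$ such that
\[
\norm{a+g}<r\quad\text{and}\quad\norm{a+h_k-g}<r
\]
for every subsum $a$ of $(g_1,\dots,g_{k-1})$. This is a finite intersection of open balls of radius $r$, and it contains $0$ and $h_k$ by (a). The lemma, with $h=h_k$ and $F=\operatorname{span}\{z_{n_k},w,Pw\}$, provides $g_k\in U$ such that
\[
\pair{z_{n_k}}{g_k}=\pair{Pz_{n_k}}{h_k}
\quad\text{and}\quad
\pair{w}{g_k}=\pair{Pw}{g_k}=\pair{Pw}{h_k}=0.
\]
In particular $|\pair{z_{n_k}}{g_k}|>1$. Put $h_{k+1}=h_k-g_k$. Condition (b) persists because $w$ and $Pw$ vanish at $g_k$. Condition (a) persists because $g_k\in U$ and the subsums of $(g_1,\dots,g_k,h_{k+1})$ have one of the forms $a$, $a+h_k$, $a+g_k$, $a+h_k-g_k$. This completes the induction, and (a) shows that $\sum g_k$ is wuC.
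\end{proof}

\begin{proof}[Proof of the theorem]
Let $P$ be an L-projection on $X^{**}$ and let $(z_n)$ be weak$^*$-null in $X^{**}$. The sequence $(Pz_n)$ is bounded, so by weak$^*$-compactness it is weak$^*$-null as soon as each of its weak$^*$-cluster points is $0$. Let $w$ be such a point.

Suppose that $Pw\neq w$, and take $(n_k)$ and $\sum g_k$ from the corollary with $Y=X^*$. For $A\subset\N$ define $g_A\in X^*$ by $g_A(x)=\sum_{j\in A}g_j(x)$. The map $A\mapsto g_A$ is finitely additive, and it is bounded because the subsums of $\sum g_j$ are. Thus the $\mu_k(A)=\pair{z_{n_k}}{g_A}$ are bounded finitely additive measures, and $\mu_k(A)\to0$ for every $A$. By \eqref{phillips} we get $\pair{z_{n_k}}{g_k}=\mu_k(\{k\})\to0$, a contradiction. Hence $Pw=w$.

Now $Q$ is also an L-projection, and $-w$ is a weak$^*$-cluster point of the sequence $Qz_n=z_n-Pz_n$. What we have just proved therefore gives $Qw=w$ as well, and so $w=PQw=0$. This establishes the first assertion. The second follows because the weak$^*$ topology of $X^{**}$ induces the weak topology on $X$.
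\end{proof}

\end{document}
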